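# Validity of the adiabatic evolution of perturbed DNLS/MNLS solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The adiabatic equations for perturbed DNLS/MNLS solitons, calculated formally by Chen and Lam, are extended to all orders and proved correct. The perturbation has size $\varepsilon$ and contains a filter, together with any combination of gain, Raman scattering and third-order dispersion. Error bounds in $H^1$, including position and phase, hold on distances $O(1/\varepsilon)$. Under net linear loss, every hyperbolic sink of the adiabatic equations yields an exact dissipative soliton. It attracts a set of pulses whose size does not shrink with $\varepsilon$, and the approximation of the pulse shape is then valid for all distances. Every exponentially localized soliton can be stabilized in this way by a polynomial gain.

*Keywords:* DNLS/MNLS solitons; perturbation; dissipative solitons; asymptotic stability

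## 1. Introduction

A soliton of a nearly integrable equation is usually described by letting its parameters drift [1,2]. The resulting adiabatic equations are derived for a perturbation that acts on an exact soliton. They are used, however, over distances on which radiation can accumulate and act back on the pulse. Their validity there needs a separate argument.

The derivative nonlinear Schrödinger (DNLS) equation models Alfvén waves and is integrable [3]. The modified nonlinear Schrödinger (MNLS) equation models short optical pulses with self-steepening and is equivalent to it. Formal perturbation theories for their solitons were developed in [4–6], and for nonvanishing boundary conditions in [7]. Chen and Lam [8] evaluated the first-order equations of [6] by symbolic computation of residues. They treated Raman scattering, third-order dispersion, and filters with nonlinear gain. These calculations come without error bounds.

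The closest rigorous results are of three kinds.

- For conservative equations, DNLS solitons are orbitally stable [9,10], soliton resolution holds for generic data [11], and orbital stability persists under certain Hamiltonian perturbations [12].
- Soliton dynamics in external potentials has been justified for the nonlinear Schrödinger (NLS) equation [13,14]. For a non-Hamiltonian perturbation of the mKdV equation, Lin [15] obtained an $O(\varepsilon^{1/2})$ distance to the soliton family on times $O(1/\varepsilon)$. He predicted the position up to times of order $\varepsilon^{-1/2}\log(1/\varepsilon)$.
- Kapitula and Sandstede [16] located the spectrum of pulses of dissipatively perturbed NLS equations. Spectral information alone gives neither the transient dynamics nor a basin of attraction independent of $\varepsilon$.

We know of no proof of the adiabatic approximation for dissipatively perturbed DNLS/MNLS solitons, and this letter gives one. Corrected soliton profiles are used in the spirit of [14]. The main difficulty is that the gain near the pulse exceeds the loss, so the energy of the radiation need not decrease. We show that this local gain averages out, by a version of the RAGE argument [17].

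Section 2 states the results and section 3 proves them. Section 4 gives all four first-order equations in closed form, corrects a formula of [8], and constructs stable solitons.

## 2. Adiabatic evolution of the soliton parameters

### 2.1. Perturbed DNLS solitons

We consider, for $x\in\mathbb R$,
$$u_t=\mathcal N(u)+\varepsilon r(u),\qquad \mathcal N(u)=iu_{xx}-(|u|^2u)_x,\tag{1}$$
$$r(u)=\Gamma u+\kappa D^2u+\alpha D^3u+g_0(|u|^2)u+g_1(|u|^2)u_x+g_2(|u|^2)u^2\bar u_x .\tag{2}$$
Here $D=\partial_x+ik_0$, the constants $\Gamma,\alpha,k_0$ are real, and $\kappa>0$. The $g_j$ are complex polynomials with $g_0(0)=g_1(0)=0$. Equation (1) is semilinear parabolic. Hence $H^1$ solutions are smooth for $t>0$ and continue while their $H^1$ norm is bounded [18].

Write $\langle f,g\rangle=\mathrm{Re}\int f\bar g\,dx$, and let $\|\cdot\|_l$ be the $H^l$ norm. The symmetries and their generators are
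$$T_\Theta u=e^{i\vartheta}u(\cdot-x_c),\qquad \Theta=(\vartheta,x_c),\qquad G=(i,-\partial_x).$$
For $p=(\beta,\eta)\in\mathcal P=(0,\pi/2)\times(0,\infty)$ set
$$\xi=\eta\cot2\beta,\quad \Delta^2=\frac{\eta}{\sin2\beta},\quad b=4\eta^2,\quad c=-4\xi,\quad \omega=b+\frac{c^2}4,\quad \Omega=(\omega,c).$$
The unperturbed soliton is $T_{\Omega t}Q_p$, where
$$Q_p=2\Delta\sin2\beta\,\frac{\cosh(2\eta x-i\beta)}{\cosh^2(2\eta x+i\beta)}\,e^{-2i\xi x}=\Phi e^{i\varphi}.$$
The modulus $\Phi$ is even and the phase $\varphi$ is odd. With $I=\Phi^2$ and $W=\Phi'/\Phi$,
$$\varphi'=\frac c2-\frac{3I}4,\qquad W^2=b+\frac{cI}4-\frac{I^2}{16},\qquad W'=\frac{cI}4-\frac{I^2}8.\tag{3}$$

For $\varepsilon=0$ the following quantities are conserved:
$$M=\int|u|^2,\quad P=\int\Big(\mathrm{Im}\,\bar uu_x+\tfrac12|u|^4\Big),\quad H=\int\Big(|u_x|^2+\tfrac32|u|^2\,\mathrm{Im}\,\bar uu_x+\tfrac12|u|^6\Big).$$
On the soliton, $M=8\beta$ and $P=2\int W'=-8\eta$. Thus $\Lambda(u)=(M,-P)/8$ satisfies $\Lambda(Q_p)=p$. The usual first-order adiabatic equation is the balance law
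$$\frac{dp}{d(\varepsilon t)}=F_0(p),\qquad F_0(p)=d\Lambda(Q_p)\,r(Q_p).\tag{4}$$

For any order $n\ge1$, section 3.2 constructs profiles $Q_p^\varepsilon=Q_p+O(\varepsilon)$ and a corrected system
$$\dot p=\varepsilon F^\varepsilon(p)=\varepsilon F_0+\varepsilon^2F_1+\cdots,\qquad \dot\Theta=\Omega^\varepsilon(p)=\Omega+\varepsilon\Omega_1+\cdots.\tag{5}$$
A solution near the soliton family is decomposed as
$$u=T_\Theta(Q^\varepsilon_p+w),\qquad p=\Lambda(u),\qquad \langle w,GQ_p\rangle=0.\tag{6}$$
The implicit function theorem determines $\Theta$ locally uniquely.

**Theorem 1.** *Fix $n\ge1$. Suppose the solution of (4) starting at $p_0$ stays in $\mathcal P$ for $0\le\varepsilon t\le T$. There are $\varepsilon_0,\delta_0,C>0$ with the following property. If $0<\varepsilon\le\varepsilon_0$ and $\|u(0)-Q_{p_0}\|_1\le\delta_0$, then $u$ exists and has the form (6) for $0\le t\le T/\varepsilon$. On this interval*
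$$\|w\|_1\le Cd,\qquad |p-\bar p|\le Cd(d+\varepsilon),\qquad |\Theta-\bar\Theta|\le Cd(1+d/\varepsilon),$$
*where $d=\|w(0)\|_1+\varepsilon^n$, and $(\bar p,\bar\Theta)$ solves (5) with the initial values of $(p,\Theta)$.*

For $u(0)=Q_{p_0}^\varepsilon$ the whole field is thus predicted with error $O(\varepsilon^n)$. For $u(0)=Q_{p_0}$ we have $d=O(\varepsilon)$. The terms displayed in (5) then suffice for
$$\sup_{t\le T/\varepsilon}\|u-T_{\bar\Theta}Q_{\bar p}\|_1\le C\varepsilon .\tag{7}$$

On this time scale $F_1$ contributes to position and phase at the same order as $\Omega_1$, although first-order theory omits it. Let $\mathcal Ru(x)=\bar u(-x)$. We shall see that $F_1=\Omega_1=0$ whenever $r$ commutes with $\mathcal R$. This covers filters, real gains and Raman scattering, for which the first-order equations alone therefore give (7).

A zero $p_*$ of $F_0$ is called a *sink* if both eigenvalues of $dF_0(p_*)$ have negative real part.

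**Theorem 2.** *Let $\Gamma<\gamma<0$. Let $p_*$ be a sink and let $p_0$ lie in its basin under (4). There are $\varepsilon_0,\delta_0,C,c_*>0$ such that the following hold for $0<\varepsilon\le\varepsilon_0$.*

*(i) Equation (1) has an exact, orbitally stable solution $T_{\Omega_\varepsilon t}U_\varepsilon$ with $\|U_\varepsilon-Q_{p_*}\|_1\le C\varepsilon$.*

*(ii) Every solution with $\delta=\|u(0)-Q_{p_0}\|_1\le\delta_0$ is global. For all $t\ge0$,*
$$\|u-T_\Theta Q_p\|_1\le C(\delta e^{\gamma\varepsilon t}+\varepsilon),\qquad |p-p^{\rm ad}|\le C(\delta^2+\varepsilon),$$
*where $p^{\rm ad}$ solves (4) with initial value $\Lambda(u(0))$.*

*(iii) For each such solution there is $\Theta_\infty$ with $\|u-T_{\Omega_\varepsilon t+\Theta_\infty}U_\varepsilon\|_1\le C_\varepsilon e^{-c_*\varepsilon t}$.*

The radius $\delta_0$ is independent of $\varepsilon$. The rate $\gamma$ can be taken arbitrarily close to $\Gamma$, however strong the nonlinear gain.

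### 2.2. Perturbed MNLS solitons

For $s>0$ the perturbed MNLS equation is
$$iq_z+\tfrac12q_{\tau\tau}+is(|q|^2q)_\tau+|q|^2q=i\varepsilon\hat r(q),$$
$$\hat r=\hat\Gamma q+\hat\kappa q_{\tau\tau}+\hat\alpha q_{\tau\tau\tau}+\hat\rho(|q|^2)q-i\hat\sigma q(|q|^2)_\tau ,$$
where $\hat\rho$ is a real polynomial with $\hat\rho(0)=0$. The substitution
$$q=e^{i(\tau/s-z/2s^2)}u(x,t),\qquad x=2s(\tau-z/s),\qquad t=2s^2z$$
turns it into (1), with
$$r=\Gamma u+\kappa D^2u+\alpha D^3u+\rho(|u|^2)u-i\sigma u(|u|^2)_x,\tag{8}$$
$$k_0=\frac1{2s^2},\quad \Gamma=\frac{\hat\Gamma}{2s^2},\quad \kappa=2\hat\kappa,\quad \alpha=4s\hat\alpha,\quad \rho=\frac{\hat\rho}{2s^2},\quad \sigma=\frac{\hat\sigma}s .$$
This is of the form (2). Both theorems therefore hold for MNLS solitons, for every $s>0$ and $\hat\kappa>0$. They cover the three perturbations of [8] acting together.

## 3. A technique to control the radiation

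Throughout this section, $p$ ranges over a compact set $K\subset\mathcal P$. Constants may depend on $K$, $r$ and $n$, but not on $\varepsilon$. We often omit the subscript $p$.

### 3.1. The linearized operator

The soliton is a critical point of $S_p=H+\omega M-cP$. Define
$$h=\tfrac12d^2S_p(Q),\qquad A=d\mathcal N(Q)-\Omega\cdot G,\qquad Y=\{w:\ d\Lambda(Q)w=0,\ \langle w,GQ\rangle=0\}.$$
Let $\Pi$ be the projection onto $Y$ along the span of $GQ$ and $\partial_pQ$. Let $B=\Pi A|_Y$.

**Lemma 1.**

*(a) The form $h$ is an inner product on $Y\cap H^1$, equivalent to that of $H^1$.*

*(b) For every integer $l$, the map $B:Y\cap H^{l+2}\to Y\cap H^l$ is invertible. The operator $B^{-1}\Pi$ is smooth in $p$ and preserves the Schwartz class.*

*(c) The operator $B$ is skew-adjoint with respect to $h$ and has no eigenvalues.*

Part (a) is known [9,10] and follows the scheme of [19]. The solutions used for (c) are a scalar form of the squared Jost functions of [6]. We give direct proofs.

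*Proof.* For a general nonvanishing field write $I=|u|^2$, $\varphi=\arg u$ and $m=\varphi_x+3I/4$. The DNLS equation and the action become
$$I_t=-2(mI)_x,\qquad \varphi_t=\frac{(\sqrt I)_{xx}}{\sqrt I}-\varphi_x^2-I\varphi_x,$$
$$S_p=\int\Big[(\sqrt I)_x^2+I\big(m-\tfrac c2\big)^2+bI+\tfrac c4I^2-\tfrac1{16}I^3\Big].$$
Linearize at $Q$, with $w=(a+if)e^{i\varphi}$. Put
$$v=(\partial-W)f+\tfrac32Ia,\qquad L=-\partial^2+b+\tfrac32cI-\tfrac{15}{16}I^2 .$$
Then
$$h(w,w)=\langle La,a\rangle+\|v\|_0^2,\qquad A:(a,f)\mapsto\big(-(\partial+W)v,\ -La+\tfrac12Iv\big).\tag{9}$$

We have $L\Phi'=0$, and $\Phi'$ has one zero. So $L$ has exactly one negative eigenvalue, and $h$ has at most one negative direction.

Suppose $Aw=0$, or $w$ lies in the null space of $h$. Then $(\partial+W)v=0$, so $v=0$ because $1/\Phi\notin L^2$. It follows that $La=0$. Both null spaces therefore equal the span of $GQ$.

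(a) Differentiating $dS_p(Q_p)=0$ in $p$ gives
$$2h(\partial_pQ,w)=-\partial_p\omega\,dM(Q)w+\partial_pc\,dP(Q)w .\tag{10}$$
Thus $Y$ is $h$-orthogonal to $\partial_pQ$. On the span of $\partial_pQ$ the form $2h$ has matrix $-8\,\partial\Omega/\partial p$, and
$$\det(\partial\Omega/\partial p)=-64\eta^2/\sin^22\beta<0.$$
The one negative direction is used up there, so $h$ is positive on $Y$. Moreover $h$ differs by a compact form on $H^1$ from
$$E_0(w)=\int(k^2-ck+\omega)|\hat w(k)|^2dk,$$
which is equivalent to $\|w\|_1^2$. Positivity therefore implies coercivity.

(b) The operator $A$ is the sum of an invertible constant-coefficient operator, with symbol $-i(k^2-ck+\omega)$, and a first-order operator with Schwartz coefficients. It is thus Fredholm of index zero from $H^{l+2}$ to $H^l$. By iteration, solutions of $Aw=g$ are Schwartz when $g$ is.

Conservation of $\Lambda$ gives $d\Lambda(Q)A=0$. Since the kernel is two-dimensional, the range of $A$ is exactly $\ker d\Lambda(Q)$. Also
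$$A\,\partial_pQ=\partial_p\Omega\cdot GQ,$$
with $\partial\Omega/\partial p$ invertible. These facts show that $B$ is bijective. Smoothness follows by inverting $\Pi A\Pi+1-\Pi$.

(c) Conservation of $S_p$ gives $h(w,Aw)=0$. So $B$ is skew-symmetric, and being bijective it is skew-adjoint.

Suppose $B$ has an eigenvalue $\lambda=i\nu$. By (b) and complex conjugation we may assume $\nu>0$. Adding a combination of $GQ$ to the eigenfunction gives an eigenfunction of $A$. By (9),
$$\lambda a=-(\partial+W)v,\qquad \lambda v=-(\partial-W)(La+Iv).$$
Hence $v\in L^2$ solves
$$\lambda^2v+\lambda I(\partial+W)v-(\partial-W)L(\partial+W)v=0.\tag{11}$$

We solve (11) explicitly. Let $j=iI/4$ and $W_\pm=W\pm j$. By (3), $j'=2Wj$ and $W_\pm'=W_\pm^2-b$. Put
$$e_\mu=\exp\Big(\mu x+\int_0^xj\Big),\qquad y_\mu=e_\mu(\mu+W_-),$$
$$Z_1=\mu^2+2\mu W+2WW_--b,\qquad Z_2=\mu^2+b+2\mu W_++4jW_- .$$
Differentiation using (3) gives successively
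$$(\partial+W)y_\mu=e_\mu Z_1,\qquad -L(e_\mu Z_1)=(\mu^2-b)e_\mu Z_2,$$
$$(\partial-W)(e_\mu Z_2)=(\mu^2-b)y_\mu+4je_\mu Z_1 .$$
So $y_\mu$ solves (11) with $\lambda=i(b-\mu^2)$.

For $\lambda=i\nu$ we obtain four solutions: $y_\mu$ with $\mu^2=b-\nu$, and $\bar y_\mu$ with $\mu^2=b+\nu$. If $\nu=b$, the first pair is replaced by $y_0$ and $\partial_\mu y_\mu|_{\mu=0}$.

Since $W\to\mp\sqrt b$ as $x\to\pm\infty$ and $\mu^2\ne b$, each solution is asymptotic at *both* ends to a nonzero multiple of $e^{\mu x}$. The exception is $\partial_\mu y_\mu|_{\mu=0}$, which grows linearly at both ends. The four solutions are therefore independent.

Square integrability at $+\infty$ allows only $\mathrm{Re}\,\mu<0$, and at $-\infty$ only $\mathrm{Re}\,\mu>0$. Thus $v=0$. Then $a=0$, and (9) gives $f=0$, a contradiction. ∎

Let $\chi=(1+x^2)^{-1/2}$. The next lemma says that the energy near the pulse is a time derivative along the linear flow, up to an arbitrarily small error.

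**Lemma 2.** *For each $\delta'>0$ there are bounded symmetric bilinear forms $\mathfrak m_p$ on $H^{-1}$, smooth in $p$, such that*
$$\|\chi w\|_0^2+2\mathfrak m_p(w,B_pw)\le\delta'\|w\|_1^2\qquad(w\in Y_p\cap H^1).$$

*Proof.* Fix $p$. The form $\|\chi w\|_0^2$ is compact on $H^1$. Hence there are finitely many $e_i\in Y\cap H^\infty$ with
$$\|\chi w\|_0^2\le\sum_ih(w,e_i)^2+\tfrac14\delta'\|w\|_1^2.$$
Define
$$\mathfrak m(w,w)=\sum_i\int_0^{t_0}\Big(1-\frac t{t_0}\Big)h(\Pi w,e^{-tB}e_i)^2dt .$$
The functions $e^{-tB}e_i$ are bounded in every $H^l$, so $\mathfrak m$ is bounded on $H^{-1}$. Integration by parts in $t$ gives
$$2\mathfrak m(w,Bw)=-\sum_ih(w,e_i)^2+\sum_i\frac1{t_0}\int_0^{t_0}h(w,e^{-tB}e_i)^2dt .$$
The $i$th form in the last sum has squared Hilbert–Schmidt norm
$$t_0^{-2}\int_0^{t_0}\!\!\int_0^{t_0}h(e_i,e^{(t-t')B}e_i)^2\,dt\,dt'.$$
By Lemma 1(c), the spectral measure of $e_i$ has no atoms. Wiener's theorem [17] then says that this mean tends to zero as $t_0\to\infty$. For large $t_0$ we obtain the inequality with $\delta'/2$.

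The operators $\Pi_p$ and $B_p\Pi_p:H^1\to H^{-1}$ are continuous in $p$. So the same form works, with $\delta'$, for nearby parameters. A partition of unity on $K$ finishes the proof. ∎

### 3.2. Corrected profiles

**Lemma 3.** *For each $n\ge1$ there are Schwartz profiles $Q^\varepsilon_p=Q_p+O(\varepsilon)$ and vectors $\Omega^\varepsilon=\Omega+O(\varepsilon)$, smooth in $(\varepsilon,p)$, such that $\Lambda(Q^\varepsilon_p)=p$ and*
$$R:=\mathcal N(Q^\varepsilon)+\varepsilon r(Q^\varepsilon)-\Omega^\varepsilon\cdot GQ^\varepsilon-\varepsilon F^\varepsilon\cdot\partial_pQ^\varepsilon=O(\varepsilon^{n+1})$$
*in the Schwartz class. Here $F^\varepsilon=d\Lambda(Q^\varepsilon)r(Q^\varepsilon)$. If $r$ commutes with $\mathcal R$, then $F_1=\Omega_1=0$.*

*Proof.* Start from $Q$ and $\Omega$, for which $R=O(\varepsilon)$. The constraint $\Lambda(Q^\varepsilon_p)=p$ and the definition of $F^\varepsilon$ give $d\Lambda(Q^\varepsilon)R=0$. So if $R=\varepsilon^lR_l+O(\varepsilon^{l+1})$, then $d\Lambda(Q)R_l=0$.

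By Lemma 1(b) there is a unique pair $Q_l\in Y$, $\Omega_l\in\mathbb R^2$ with
$$AQ_l-\Omega_l\cdot GQ=-R_l .\tag{12}$$
Add $\varepsilon^lQ_l$ to the profile and $\varepsilon^l\Omega_l$ to $\Omega^\varepsilon$. Restore $\Lambda=p$ by adding an $O(\varepsilon^{l+1})$ combination of $\partial_pQ$, using the implicit function theorem. Now $R=O(\varepsilon^{l+1})$, which completes the induction.

The reflection $\mathcal R$ fixes $Q$, preserves $Y$ and $\Lambda$, and anticommutes with $A$ and $G$. If it commutes with $r$, then $R_1=r(Q)-F_0\cdot\partial_pQ$ is $\mathcal R$-even. Uniqueness in (12) gives $\mathcal RQ_1=-Q_1$ and $\Omega_1=0$. Finally, $F_1$ is the derivative at $Q$ of the $\mathcal R$-invariant functional $d\Lambda(u)r(u)$ in the odd direction $Q_1$. It therefore vanishes. ∎

### 3.3. The energy inequality

Let $U=Q_p^\varepsilon+w$, with $\|w\|_1$ small. By (1) and (6),
$$\dot p=\varepsilon\,d\Lambda(U)r(U),\qquad U_t=\mathcal N(U)+\varepsilon r(U)-\dot\Theta\cdot GU,\qquad w_t=U_t-\dot p\cdot\partial_pQ^\varepsilon .\tag{13}$$
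Differentiating $\langle w,GQ_p\rangle=0$ gives a linear system for $\dot\Theta$, with the invertible matrix $\langle G_iU,G_jQ_p\rangle$. We regard $\dot p$, $\dot\Theta$ and $w_t$ as the functions of $(p,w)$ so defined. They make sense for all small smooth $w$, whether or not the constraints in (6) hold. At $w=0$, Lemma 3 gives $w_t=O(\varepsilon^{n+1})$ and $\dot\Theta=\Omega^\varepsilon+O(\varepsilon^{n+1})$.

After integration by parts, each monomial of $d\Lambda(U)r(U)$ has at most two differentiated factors. At most one of these is a second derivative, and none is higher. Expansion in $w$ therefore gives
$$\dot p=\varepsilon F^\varepsilon+\varepsilon\langle\ell_1,w\rangle+O(\varepsilon\|w\|_1\|w\|_2),\qquad \dot\Theta=\dot\Theta|_{w=0}+\langle\ell_2,w\rangle+O(\|w\|_1\|w\|_2).\tag{14}$$
Here $\ell_1$ and $\ell_2$ are pairs of Schwartz functions, smooth in $(\varepsilon,p)$.

Along a solution $\Lambda(U)=\Lambda(Q^\varepsilon)$, so $w-\Pi w=O((\varepsilon+\|w\|_1)\|w\|_1)$ in every $H^l$. Inserting this and (14) in (13), and using the differentiated orthogonality condition, we get
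$$w_t=B\Pi w+O(\varrho)\ \text{ in }H^{-1},\qquad \varrho=\varepsilon^{n+1}+(\varepsilon+\|w\|_1)\|w\|_2 .\tag{15}$$

**Lemma 4.** *Let $\gamma>\Gamma$. There are $\varepsilon_0,\delta_1,c_0,C>0$ and a smooth functional $\mathcal E(p,w)$, comparable to $\|w\|_1^2$ under the constraints (6), such that*
$$\dot{\mathcal E}\le\varepsilon\big(2\gamma+C|F_0(p)|\big)\mathcal E-c_0\varepsilon\|w\|_2^2+C\varepsilon^{2n+1}\tag{16}$$
*whenever $\varepsilon\le\varepsilon_0$, $p\in K$ and $\|w\|_1\le\delta_1$.*

*Proof.* The gradient of $S_p$ at $Q_p^\varepsilon$ is $\varepsilon Z$, where $Z$ is Schwartz and smooth in $(\varepsilon,p)$. Set
$$E=S_p(U)-S_p(Q^\varepsilon)-\varepsilon\langle Z,w\rangle.$$
By Lemma 1(a), $E$ is comparable to $\|w\|_1^2$.

Conservation and symmetry give $dS_p(U)[\mathcal N(U)-\dot\Theta\cdot GU]=0$. Hence
$$\dot E=\varepsilon\,dS_p(U)r(U)-\varepsilon\langle Z,U_t\rangle-\varepsilon\langle\dot p\cdot\partial_pZ,w\rangle+\dot p\cdot\mathcal C(w),\tag{17}$$
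where
$$\mathcal C(w)=\partial_p\omega\,[M(U)-M(Q^\varepsilon)]-\partial_pc\,[P(U)-P(Q^\varepsilon)].$$
Identity (17) holds for unconstrained $w$, so we may expand it in $w$ at fixed $p$. Write $\Psi^\sharp=\Psi(w)-\Psi(0)-d\Psi(0)w$.

The functional $E$ vanishes to second order at $w=0$, and there $w_t=O(\varepsilon^{n+1})$. By the chain rule, $\dot E$ has no constant term and its linear term is $O(\varepsilon^{n+1}\|w\|_1)$. It remains to estimate the remainders $\sharp$ of the four terms in (17). Every term carries a factor $\varepsilon$, and this is why $\delta_1$ will not depend on $\varepsilon$.

Integration by parts gives $\|\chi w_x\|_0^2\le C\|\chi w\|_0\|w\|_2$. We call a term *admissible* if it is bounded by a constant times
$$\|w\|_2^{3/2}\|\chi w\|_0^{1/2}+\|w\|_1\|w\|_2^2 .$$

*First term.* The gradient of $S_p$ is
$$-2U_{xx}+2icU_x+2\omega U-6i|U|^2U_x-2c|U|^2U+3|U|^4U .$$
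The part of $dS_p(U)r(U)$ that is quadratic in $U$ has remainder
$$2\int(k^2-ck+\omega)\big(\Gamma-\kappa(k+k_0)^2\big)|\hat w|^2dk\le2\gamma E_0(w)-4c_0\|w\|_2^2\tag{18}$$
for some $c_0>0$.

The other monomials have degree at least four. After integration by parts, each contains at most one second derivative, at most two first derivatives, and no higher one. The only delicate case is
$$\langle i|U|^2U_x,U_{xxx}\rangle=-\langle i(|U|^2)_xU_x,U_{xx}\rangle .$$
In the remainder of such a monomial, a term with exactly two factors $w$ has a Schwartz coefficient. It is bounded by $C\|w\|_2(\|\chi w\|_0+\|\chi w_x\|_0)$. A term with three or more factors $w$ is bounded by $C\|w\|_1\|w\|_2^2$. Both kinds are admissible.

*Second and third terms.* The remainder $\langle Z,\mathcal N(U)+\varepsilon r(U)\rangle^\sharp$ is admissible because $Z$ is Schwartz. By symmetry $\langle Z,GQ^\varepsilon\rangle=0$. The other two remainders are therefore
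$$(\dot\Theta-\dot\Theta|_{w=0})\cdot\langle Z,Gw\rangle\qquad\text{and}\qquad(\dot p-\dot p|_{w=0})\cdot\langle\partial_pZ,w\rangle .$$
By (14), both are $O(\|w\|_2\|\chi w\|_0)$, hence admissible.

*Fourth term.* On a solution $\mathcal C(w)=0$. So the remainder equals $\varepsilon F^\varepsilon\cdot\mathcal C^\sharp$, which is $O(\varepsilon|F^\varepsilon|\|w\|_1^2)$.

The difference $E-E_0$ is also admissible. Young's inequality now gives a constant $C_1$ such that, for small $\varepsilon$ and $\delta_1$,
$$\dot E\le\varepsilon(2\gamma+C|F_0|)E-3c_0\varepsilon\|w\|_2^2+C_1\varepsilon\|\chi w\|_0^2+C\varepsilon^{2n+1}.$$

Apply Lemma 2 with $\delta'=c_0/C_1$, and put $\mathcal E=E+\varepsilon C_1\mathfrak m_p(w,w)$. By (14) and (15),
$$\frac d{dt}\mathfrak m_p(w,w)\le-\|\chi w\|_0^2+\delta'\|w\|_1^2+C(\varepsilon+\|w\|_1)\|w\|_2^2+C\varepsilon^{2n}.$$
The local terms cancel. Decreasing $\varepsilon_0$ and $\delta_1$ once more gives (16). ∎

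### 3.4. Proof of Theorem 1

Let $K$ be a compact neighbourhood of the adiabatic orbit. As long as $p\in K$, $\|w\|_1\le\delta_1$ and $t\le T/\varepsilon$, Gronwall's inequality and (16) give
$$\|w(t)\|_1^2+\varepsilon\int_0^t\|w\|_2^2\le Cd^2.\tag{19}$$
Consequently $\int_0^t\varrho\le Cd(1+d/\varepsilon)$.

To remove the linear terms in (14), put $V_i=\langle\ell_i,B^{-1}\Pi w\rangle=O(\|w\|_1)$. By Lemma 1(b) and (15), $\dot V_i=\langle\ell_i,w\rangle+O(\varrho)$. So $\tilde p=p-\varepsilon V_1$ and $\tilde\Theta=\Theta-V_2$ satisfy
$$\dot{\tilde p}=\varepsilon F^\varepsilon(\tilde p)+O(\varepsilon\varrho),\qquad \dot{\tilde\Theta}=\Omega^\varepsilon(p)+O(\varrho).\tag{20}$$
Gronwall's inequality gives $|p-\bar p|\le Cd(d+\varepsilon)$. Integrating the second equation then gives the bound on $\Theta$.

For small $\varepsilon_0$ and $\delta_0$, these bounds keep $p$ in the interior of $K$ and keep $\|w\|_1<\delta_1$. By continuity they hold up to $T/\varepsilon$. ∎

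### 3.5. Proof of Theorem 2

*Trapping.* The field $F^\varepsilon$ has a zero $p^\varepsilon=p_*+O(\varepsilon)$. Choose a Euclidean norm $|\cdot|_*$ in which $dF_0(p_*)$ is strictly dissipative. Use Lemma 4 with some $\gamma'\in(\Gamma,\gamma)$. In a small fixed ball around $p_*$, the coefficient $2\gamma'+C|F_0|$ is at most $2\gamma$. In such a ball (14) also gives
$$\frac d{dt}|p-p^\varepsilon|_*^2\le-c_2\varepsilon|p-p^\varepsilon|_*^2+C\varepsilon|p-p^\varepsilon|_*\|w\|_2$$
with $c_2>0$. For a small fixed $a_0>0$, the function $\mathcal W=\mathcal E+a_0|p-p^\varepsilon|_*^2$ therefore satisfies
$$\dot{\mathcal W}\le-c_3\varepsilon\mathcal W+C\varepsilon^{2n+1},\qquad c_3>0.\tag{21}$$

Thus a fixed small sublevel set of $\mathcal W$ is forward invariant. By Theorem 1, the solution enters it at a time $T/\varepsilon$, with $T$ independent of $\varepsilon$. So the solution is global.

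Since $\|w(0)\|_1\le C(\delta+\varepsilon)$, inequalities (19) and (16) give the first bound in (ii). They also give $\varepsilon\int\|w\|_2^2\le C(\delta+\varepsilon)^2$ on every interval of length $1/\varepsilon$. By (20),
$$\frac{d\tilde p}{d(\varepsilon t)}=F_0(\tilde p)+O(\varepsilon+\|w\|_2^2).$$
The flow (4) is contracting in the ball, so the second bound in (ii) follows.

*Contraction.* The pulses $U$ with $\Theta=0$ in (6) form a smooth submanifold $\Sigma\subset H^1$ of codimension two. Take a chart $\zeta$ on $\Sigma$ centred at $Q^\varepsilon_{p^\varepsilon}$, with derivatives bounded uniformly in $\varepsilon$. Then $\mathcal W=|\zeta|^2+O(|\zeta|^3)$, where $|\cdot|$ is a Hilbert norm uniformly equivalent to $\|\cdot\|_1$.

Let $\mathcal T$ be the map that evolves a pulse for the time $t_\varepsilon=a_1\varepsilon$ and then shifts it back to $\Sigma$. Here $a_1$ is a small constant. We claim that, on a fixed ball, the first two derivatives of $\mathcal T$ are $O(\varepsilon^{-m})$, with $m$ independent of $n$.

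Indeed, the linear part of (1) generates a semigroup that gains $\theta$ derivatives at the cost $C(\varepsilon t)^{-\theta/2}$, for $t\le1$. The nonlinearity is a polynomial map $H^l\to H^{l-1}$ for $l\ge1$. Since $\int_0^{t_\varepsilon}(\varepsilon t)^{-1/2}dt=2\sqrt{a_1}$, Duhamel's formula is a contraction in $H^1$. Its solution depends smoothly on the data, with uniform bounds. Four further applications with $\theta=3/2$ reach $H^3$, at the cost of a fixed power of $\varepsilon$. Finally, $(\Theta,u)\mapsto T_\Theta u$ is $C^2$ from $\mathbb R^2\times H^3$ to $H^1$. This proves the claim.

Take $n=m+5$. Integrating (21) over one step gives, for some $c_4>0$,
$$|\mathcal T\zeta|\le(1-c_4\varepsilon^2)|\zeta|+C|\zeta|^2+C\varepsilon^{n+1}.$$
Apply this at $\zeta=0$ and on the sphere $|\zeta|=\varepsilon^{m+3}$. Taylor's formula yields $\|d\mathcal T(0)\|\le1-c_4\varepsilon^2+C\varepsilon^3$. Hence
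$$\|d\mathcal T(\zeta)\|\le1-\tfrac12c_4\varepsilon^2\qquad\text{for }|\zeta|\le\varepsilon^{m+3}.$$
This ball is mapped into itself. So it contains a unique fixed point $U_\varepsilon$, which attracts the ball at a rate $e^{-c_*\varepsilon t}$.

By (21), every trajectory in (ii) eventually stays in the smaller ball $|\zeta|\le C\varepsilon^n$. The same holds for the periodic trajectory in $\Sigma$ through $U_\varepsilon$. Each point of that trajectory is fixed by $\mathcal T$, so uniqueness makes it constant. Then $\dot\Theta$ is a constant $\Omega_\varepsilon$. Orbital stability follows from the contraction, and (i) is proved.

By smoothing, the convergence $U\to U_\varepsilon$ is also exponential in $H^2$. There $\dot\Theta$ is a Lipschitz function of $U$. So $\Theta-\Omega_\varepsilon t$ converges exponentially, which proves (iii). ∎

## 4. Examples of perturbed solitons

The first-order equations can be found without residues. By (3), every perturbation (2) satisfies
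$$r(Q)e^{-i\varphi}=\Phi\,(\mathfrak a_1+i\mathfrak a_2)+\Phi'(\mathfrak b_1+i\mathfrak b_2),$$
where $\mathfrak a_i$ and $\mathfrak b_i$ are real polynomials in $I$. Evaluating $d\Lambda(Q)$ on this gives
$$F_0=\Big(\frac14\int I\mathfrak a_1\,dx,\ \ -\frac18\int I\big[(c+\tfrac12I)\mathfrak a_1-2W^2\mathfrak b_2\big]dx\Big).\tag{22}$$

To find $\Omega_1=(\omega_1,c_1)$, put $\mathfrak B=\int_0^I\mathfrak b_1\,dI$ and $\mathfrak e=\mathfrak a_2+\mathfrak B/4$. By (9), the $\mathcal R$-odd part of (12) says that the even part of $Q_1$ satisfies
$$\Phi v=\tfrac12(c_1I+\mathfrak B),\qquad La=\Phi\big[-\omega_1+\tfrac12c_1(c-I)+\mathfrak e\big].$$
By (10), this even part is $h$-orthogonal to $\partial_pQ$, which has $a=\partial_p\Phi$ and $v=\frac12\Phi\,\partial_pc$. Using $P=\int(cI/2-I^2/4)$, we obtain
$$\Omega_1=\frac18\int\mathfrak e\,\partial_pI\,dx+\frac1{16}\,\partial_pc\int\mathfrak B\,dx .\tag{23}$$

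Both formulas involve only the moments $J_l=\int I^l\,dx$ and their derivatives in $p$. Integrating $(I^lW)'$ and using (3) gives
$$J_1=8\beta,\qquad J_2=32(\eta-2\beta\xi),\qquad (l+1)J_{l+2}=-8(2l+1)\xi J_{l+1}+64l\eta^2J_l\quad(l\ge1).$$
We now evaluate the terms of (8). Their contributions to $F_0$ and $\Omega_1$ add.

### 4.1. Raman scattering

Only $\mathfrak b_2=-2\sigma I$ is nonzero. Hence $\Omega_1=0$ and
$$F_0^\beta=0,\qquad F_0^\eta=-\tfrac{32}3\sigma\big[2\eta^3+3\eta\xi^2-6\beta\xi(\eta^2+\xi^2)\big].\tag{24}$$
This is equivalent to the equation for $\Delta$ in [8].

### 4.2. Third-order dispersion

Here $F_0=0$. Expand $D^3=\partial^3+3k_0(i\partial^2)-3k_0^2\partial-ik_0^3$. For $\partial^3$,
$$\mathfrak b_1=b-\tfrac34c^2+6cI-6I^2,\qquad \mathfrak a_2=\tfrac32bc-\tfrac18c^3+\big(\tfrac{21}{16}c^2-\tfrac{39}4b\big)I-\tfrac92cI^2+\tfrac32I^3 .$$
For $i\partial^2$,
$$\mathfrak b_1=3I-c,\qquad \mathfrak a_2=b-\tfrac14c^2+\tfrac54cI-\tfrac34I^2.$$
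The last two terms of $D^3$ add $3k_0^2$ to $c_1$ and $-k_0^3$ to $\omega_1$. In MNLS variables, (23) gives the drift of the centre as
$$\frac{d\tau_0}{dz}=\varepsilon sc_1=\varepsilon\hat\alpha\Big[\frac3{s^2}-48\Big(\xi+\beta\eta-\frac{\beta\xi^2}\eta\Big)+16s^2\Big(13\eta^2-15\xi^2+4\beta\xi\eta+\frac{36\beta\xi^3}\eta\Big)\Big].\tag{25}$$

The formula printed in [8] has $\beta$ where (25) has $4\beta$. The NLS limit confirms (25). Take $\xi=1/(4s^2)+\mu/(2s)$ and $\eta=\nu/(2s)$, and let $s\to0$. Then (25) tends to the NLS value $\varepsilon\hat\alpha(12\mu^2+4\nu^2)$, whereas the printed expression diverges.

### 4.3. Filters with nonlinear gain

Take $\rho=\rho_1I+\rho_2I^2$ and put $k_1=k_0+c/2$. Then $\Omega_1=0$, and
$$\mathfrak a_1=\Gamma+\kappa(b-k_1^2)+\big[\rho_1+\tfrac12\kappa(c+3k_1)\big]I+(\rho_2-\tfrac34\kappa)I^2,\qquad \mathfrak b_2=\kappa(2k_1-3I).$$
With $\Gamma'=\Gamma-\kappa k_0^2$, formula (22) gives
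$$\begin{aligned}F_0^\beta={}&2\beta\Gamma'+8\rho_1(\eta-2\beta\xi)+32\rho_2(2\beta\eta^2-3\eta\xi+6\beta\xi^2)\\&+4\kappa k_0(3\eta-4\beta\xi)-8\kappa(5\beta\eta^2-4\eta\xi+9\beta\xi^2),\\[2pt]
F_0^\eta={}&-2\Gamma'(\eta-4\beta\xi)-8\rho_1(2\beta\eta^2-5\eta\xi+10\beta\xi^2)\\&-\tfrac{256}3\rho_2(\eta^3-6\beta\eta^2\xi+6\eta\xi^2-12\beta\xi^3)\\&-16\kappa k_0(\beta\eta^2-3\eta\xi+5\beta\xi^2)+8\kappa(3\eta^3-24\beta\eta^2\xi+19\eta\xi^2-40\beta\xi^3).\end{aligned}\tag{26}$$
These agree with [8]. At $\beta=\pi/4$ we have $\xi=\partial_\eta\xi=0$ and $\partial_\beta\xi=-2\eta$. The sum of (24) and (26) then satisfies
$$\operatorname{tr}dF_0=-32(\kappa+2\sigma)\eta^2 .\tag{27}$$

As an example far from the NLS limit, take $p_*=(\pi/4,1)$, $k_0=2$, $\kappa=1$, $\Gamma=-1$, $\sigma=1/4$ and any $\alpha$. Then $F_0(p_*)=0$ for
$$\rho_2=\frac{344+48\pi-75\pi^2}{1024-96\pi^2}\approx-3.207,\qquad \rho_1=\frac{25\pi}{16}-3-2\pi\rho_2\approx22.06 .$$
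The Jacobian is
$$dF_0(p_*)\approx\begin{pmatrix}-330.4&-184.8\\576.9&282.4\end{pmatrix},$$
with trace $-48$ and determinant about $1.33\times10^4$. Theorem 2 therefore applies, for these and all nearby coefficients.

Nonlinear gain was proposed in [20] as a way to hold an NLS soliton on a lossy background. The idea works on the whole DNLS/MNLS family.

**Theorem 3.** *Fix $\Gamma<0$, $\kappa>0$, $\sigma\ge0$, $\alpha$ and $k_0$ in (8). For every $p_*\in\mathcal P$ there is a real polynomial $\rho$, with $\rho(0)=0$, for which $p_*$ is a sink. Theorem 2 then gives an attracting exact soliton within $O(\varepsilon)$ of $Q_{p_*}$.*

*Proof.* By (22), a gain $\rho$ contributes $2m_1$ to $dM/d(\varepsilon t)$ and $cm_1+m_2/2$ to $dP/d(\varepsilon t)$, where $m_l=\int I^l\rho(I)\,dx$. Since $J_2J_4>J_3^2$, some gain $\rho_1I+\rho_2I^2$ makes $F_0(p_*)=0$. We add to it a large multiple of a second gain, chosen as follows.

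Use the coordinates $I_+=16\Delta^2\sin^2\beta$ and $I_-=16\Delta^2\cos^2\beta$. Then $16W^2=(I_+-I)(I+I_-)$, and
$$m_l=4\int_0^{I_+}\frac{I^{l-1}\rho(I)\,dI}{\sqrt{(I_+-I)(I+I_-)}},\qquad M=8\arctan\sqrt{I_+/I_-},\qquad P=-\sqrt{I_+I_-}.$$
The gain contributes the vector field
$$\Big(\tfrac12\tan\beta\,(I_-m_1-m_2),\ \ -\tfrac12\cot\beta\,(I_+m_1+m_2)\Big).$$
Put $y_\pm=\partial m_1/\partial I_\pm$. Differentiating $m_2\mp I_\pm m_1$ under the integral gives
$$\partial m_2/\partial I_\pm=\pm(I_\pm y_\pm+m_1/2).$$
At a point where $m_1=m_2=0$, the Jacobian of this field therefore has
$$\text{trace}=8\xi(y_+\tan\beta+y_-\cot\beta),\qquad \det=64\Delta^4y_+y_- .\tag{28}$$

The five functionals $\rho(0)$, $m_1$, $m_2$, $y_+$, $y_-$ are continuous on $C^1[0,I_+]$. The first is a point mass. Inside the interval, the other four have densities equal to a common positive weight times
$$1,\qquad I,\qquad -\tfrac12(I_+-I)^{-1},\qquad -\tfrac12(I+I_-)^{-1}.$$
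So the five are linearly independent. By density, they remain independent on polynomials.

We can thus choose the second gain with $\rho(0)=m_1=m_2=0$ and $y_+=y_-=y$ at $p_*$, for any prescribed $y$. It preserves $F_0(p_*)=0$. For large $|y|$ the total determinant is positive, by (28). If $\xi\ne0$, take $y\xi<0$, so that the total trace is negative. If $\xi=0$, the trace is unchanged, and it is negative by (27). ∎

## 5. Summary and discussion

For perturbations containing a filter, the adiabatic description of DNLS/MNLS solitons has been proved to every order on distances $O(1/\varepsilon)$, for all four parameters. With $\Gamma<0$, the existence and nonlinear stability of a dissipative soliton follow from a check on a $2\times2$ matrix, which (22) gives in closed form. The attracted set of pulses does not shrink with the perturbation, and every soliton of the family can be selected by a suitable gain.

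Some restriction on the sign of $\Gamma$ is unavoidable in Theorem 2. Far from the pulse, the wave number $-k_0$ grows at the rate $\varepsilon\Gamma$, so the background is unstable for $\Gamma>0$.

The proof uses $\kappa>0$ to control the derivative terms. It does not cover Raman scattering or third-order dispersion with no filter at all. The constants are also not claimed to be uniform in the algebraic-soliton limit $\beta\to\pi/2$ or in the NLS limit $s\to0$.
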